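\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\rw}{\rho_{\rm wave}}
\newcommand{\rd}{\rho_{\rm DEA}}
\newcommand{\RE}{\operatorname{Re}}

\title{Dynamical energy analysis and the exact high-frequency limit of built-up acoustic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dynamical energy analysis (DEA) estimates the wave energy in a built-up structure by transporting ray intensities. Here the limit it is meant to approximate is derived rigorously for every planar assembly of polygonal cavities with piecewise constant wave speed, uniform damping and a point source. The normalised energy density converges as the frequency grows, without any averaging. Its limit solves the DEA equation with one additional source term on the interfaces. Uncorrected DEA is exact if and only if no two split beams recombine, which is the case when all speeds are equal. For unequal speeds, recombination persists on open sets of geometries. For every $\epsilon>0$ there is an open set of two-cavity systems in which DEA assigns a fraction above $1-\epsilon$ of the energy to a cavity that holds a fraction below $\epsilon$. Truncating the new source gives approximations which keep the DEA operator and converge exponentially in the truncation time.
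\end{abstract}

\section{INTRODUCTION}

At short wavelengths it is rarely practical to resolve the wave field in a large structure, and its energy is computed from a transport model instead. \textit{Statistical Energy Analysis} (SEA) \cite{LD95} uses one unknown for each subsystem. \textit{Dynamical Energy Analysis} (DEA), introduced by Tanner \cite{T09}, resolves the position and direction of the rays on the subsystem boundaries. Chappell, Giani and Tanner \cite{CGT} gave a Chebyshev formulation of DEA for polygonal cavities with different wave speeds, and supported it by finite element comparisons. Boundary element and mesh-based versions followed \cite{CTG12,CTLS13}. Convergence has since been studied for circular and triangular domains \cite{S20,C23}. That work compares a discretisation with the ray equation. Whether the ray equation describes the waves is a separate question.

The ray equation comes from the diagonal approximation, which discards interference between different rays. Possible exceptions due to length correlations were already mentioned in Ref.~\cite{T09}. Transport limits of the Helmholtz equation have been proved for smooth media \cite{BCKP,Bony}, and for an interface between two unbounded media \cite{Fou}. Miller's treatment of sharp interfaces \cite{Mil} assumes that waves arriving from the two sides do not interfere. The closest earlier work is that of Jakobson, Safarov and Strohmaier \cite{JSS}. They showed that spectral averages in ray-splitting billiards are governed by adding the amplitudes of recombining rays, and distinguished this rule from the diagonal one. Such interference is known to matter for coupled rectangles \cite{WM96}, parallel layers \cite{BK97} and chain graphs \cite{SS00}. These examples rely on separability or are one-dimensional, so one might expect DEA to be exact for irregular cavities, at least after ensemble averaging.

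In this work the high-frequency limit is determined for the whole class of planar systems computed in Ref.~\cite{CGT}. No assumption is made on corners, trapped rays, total reflection or the position of the source. The limit exists at a single frequency (Theorem~\ref{th:limit}) and satisfies the DEA equation with an explicit interference source (Theorem~\ref{th:source}). This proves DEA exact for equal wave speeds and gives a convergent correction in all other cases. The expectation above turns out to be false. DEA fails on an open set of pairs of triangles (Theorem~\ref{th:tri}), and its error in a cavity energy can approach the total energy of the system, again on an open set (Theorem~\ref{th:max}). All results are analytical; no simulations are reported.

Section~\ref{sec:green} expresses the limit in terms of beams. Section~\ref{sec:op} derives the corrected boundary equation and the criterion for exactness, and Section~\ref{sec:impl} discusses its truncation. Coupled cavities are treated in Section~\ref{sec:res}. The wave estimates and the geometric calculations are collected in two appendices.

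\section{THE GREEN FUNCTION AND ITS ENERGY LIMIT}\label{sec:green}

\subsection{Waves and rays}
The system $\Omega$ consists of finitely many disjoint, bounded, convex open polygons $\Omega_i\subset\mathbb{R}^2$, called cells, with wave speeds $c_i>0$. Their boundaries are divided into straight edges that meet only at common end points, the vertices. An edge is either a wall or an interface between two cells. Non-convex cavities and thin screens are included by cutting along interfaces with the same speed on both sides.

For a source $x_0$ inside a cell $\Omega_0$, the Green function solves
\begin{equation}\label{wave}
-\nabla\cdot(c^2\nabla G)-\tw^2G=\delta(x-x_0),\qquad \tw=\omega+i\gamma .
\end{equation}
Here $G=0$ on walls, while $G$ and $c^2\partial_nG$ are continuous across interfaces. This is the problem solved by finite elements in Ref.~\cite{CGT}, where the hysteretic damping makes $\gamma=\mu_ic_i/2$ the same in all cells and the energy density is proportional to $|G|^2$. We keep $\gamma>0$ fixed as $\omega\to\infty$, and normalise by
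\[
u_\omega=2c_0\sqrt{\omega}\,e^{-i\pi/4}G .
\]

A ray in $\Omega_i$ has slowness $\xi=c_i^{-1}(\cos\varphi,\sin\varphi)$. Its tangential component $p$ is conserved at an edge. A wall reflects with coefficient $-1$. For a ray meeting an interface from side 1, the reflection coefficient and the flux-normalised transmission coefficient are
\begin{equation}\label{fresnel}
r=\frac{Z_1-Z_2}{Z_1+Z_2},\qquad t=\frac{2\sqrt{Z_1Z_2}}{Z_1+Z_2},\qquad Z_j=c_j^2\sqrt{c_j^{-2}-p^2}.
\end{equation}
Thus $t^2=1-r^2$ is the transmission probability used in Ref.~\cite{CGT}. If $|p|>1/c_2$, we take $Z_2$ positive imaginary; then $|r|=1$ and no ray is transmitted. If $c_1=c_2$, no ray is reflected.

\begin{lemma}\label{lem:finite}
There are $\Delta>0$ and $n_0$ such that every ray path avoiding the vertices meets at most $n_0$ edges in any time interval of length $\Delta$.
\end{lemma}
\begin{proof}
For small $\Delta$, all edges met in such an interval have a common end point $V$. The component of $\xi$ in the direction $x-V$ is tangential to these edges, so it is unchanged at each of them. Between consecutive edges the ray subtends at $V$ an angle of at least $\alpha_0$, the smallest angle between edges at a vertex. The angle between $\xi$ and $x-V$ decreases by the angle subtended. Hence the radial component increases by at least $(1-\cos\alpha_0)/\max c_i$. Its modulus never exceeds $1/\min c_i$, which bounds the number of steps.
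\end{proof}

\subsection{Beams}
Rays leave $x_0$ at time $\tau=0$ with launch angle $\theta$, and all branches are followed. The initial fan is cut at the rays that end at a vertex or at a critical angle. Each reflected or transmitted family is cut in the same way. The pieces are called \textit{beams}, and the cutting rays are discarded. A beam $b$ is thus a family of chords in one cell, indexed by an open interval of launch angles, with a common history and a common final edge.

Beams diverge. Let $J$ be the $\theta$-derivative of the position at fixed time, measured along $(-\sin\varphi,\cos\varphi)$. Within a cell, $\partial_\tau J=c\,d\varphi/d\theta$. A reflection changes the signs of both $J$ and $d\varphi/d\theta$, and a refraction multiplies each by a positive factor. Initially $J=0$ and $d\varphi/d\theta=1$, so the two are non-zero and of equal sign for all $\tau>0$. The rays of a beam therefore do not cross, and may be labelled by their direction $\varphi$ in an open arc $I_b$ of length at most $\pi$. Each family is cut only finitely often. By Lemma~\ref{lem:finite}, only finitely many beams start before any given time.

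On the open region $U_b$ swept by $b$, the travel time $\tau_b(x)$ is analytic and $\nabla\tau_b=\xi$. Let $A_b$ be the product of the coefficients in the history of the beam, and put
\begin{equation}\label{amp}
a_b=\frac{A_b}{\sqrt{2\pi c|J|}},\qquad \alpha_b=\frac{A_b}{\sqrt{2\pi}}\left|\frac{d\theta}{d\varphi}\right|^{1/2}.
\end{equation}
These are extended by zero outside $U_b$ and $I_b$. They are related by $|a_b|^2dx=|\alpha_b|^2d\varphi\,d\tau$.

The quantity $\Phi_b(\varphi)=\tau_b(x)-\xi\cdot x$ is constant along each ray. Its derivative $\Phi_b'=-x\cdot d\xi/d\varphi$ determines the line on which the ray lies. Initially $\Phi=-\xi\cdot x_0$, and at an edge through a fixed point $x_e$,
\begin{equation}\label{phase}
\Phi_{\rm out}=\Phi_{\rm in}+(\xi_{\rm in}-\xi_{\rm out})\cdot x_e .
\end{equation}
The next lemma is the reason why no frequency average is needed: beams with the same rays cannot be delayed relative to one another.

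\begin{lemma}\label{lem:rigid}
Let $b,b'$ be beams in the same cell whose arcs overlap.

(i) Either they have at most countably many oriented lines in common, or $\Phi_b=\Phi_{b'}$ throughout $I_b\cap I_{b'}$.

(ii) $\RE(A_b\bar A_{b'})$ does not vanish identically on any subarc of $I_b\cap I_{b'}$.
\end{lemma}
\begin{proof}
Represent directions by unit complex numbers, and let $\zeta=e^{i\varphi}$ be the final direction. At an edge with unit tangent $v$, consecutive directions $\zeta',\zeta''$ satisfy
\[
\zeta'\zeta''=v^2\qquad\text{or}\qquad \frac1{c'}\Big(\frac{\zeta'}{v}+\frac{v}{\zeta'}\Big)=\frac1{c''}\Big(\frac{\zeta''}{v}+\frac{v}{\zeta''}\Big).
\]
All directions and coefficients in the two histories are therefore algebraic functions of $\zeta$. Continue them together to a neighbourhood of $\zeta=\infty$, along a path avoiding their finitely many singularities.

There each direction is an odd meromorphic function of $\zeta$ with a simple pole or zero at infinity. This follows by induction backwards through the history. It is clear for a reflection. A refraction requires solving $Y+1/Y=P$, where $P$ is odd with a simple pole. The roots are $\frac12P(1+\sqrt{1-4/P^2})$ and its reciprocal, which have the stated form.

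By (\ref{phase}), $\Phi_b$ and $\Phi_{b'}$ are linear combinations of the directions and their reciprocals, and so are odd near infinity. If uncountably many lines are shared, analyticity gives $\Phi_b'=\Phi_{b'}'$. The difference $\Phi_b-\Phi_{b'}$ is then constant and odd, hence zero. This proves (i).

For (ii), write $A_b\bar A_{b'}$ as a real analytic factor, which is not identically zero, times a unimodular factor $\Pi$. The latter is a quotient of products of total reflection coefficients. If the real part vanished on an arc, $\Pi$ would be identically $i$ or $-i$. But each $p$ in the histories has a pole at infinity, so $Z_2/Z_1\to\pm c_2^2/c_1^2$ in (\ref{fresnel}). Since $c_1\ne c_2$ at a total reflection, each such coefficient has a non-zero real limit. The same then holds for $\Pi$, a contradiction.
\end{proof}

In the second case of (i) we call $b$ and $b'$ \textit{equivalent}. If also $b\neq b'$, we say that they \textit{recombine}. For a given $\varphi$, the beams in a cell with $\varphi\in I_b$ fall into equivalence classes $C$. A beam leaving the source is alone in its class, since no later beam focuses at $x_0$. The members of a class share a chord and the times along it, so each class is finite.

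\subsection{The limit}
For a bounded function $f(x,\xi)$, let $f_C(\varphi)=\int f e^{-2\gamma\tau}d\tau$, taken along the chord of $C$. Define two measures on phase space by
\begin{equation}\label{measures}
\rw(f)=\int\sum_C\Big|\sum_{b\in C}\alpha_b\Big|^2f_C\,d\varphi,\qquad
\rd(f)=\int\sum_C\sum_{b\in C}|\alpha_b|^2f_C\,d\varphi .
\end{equation}
The second is the diagonal approximation, which DEA discretises. Both have mass $1/(2\gamma)$, as shown in Section~\ref{sec:events}.

\begin{theorem}\label{th:limit}
For every system as above and every $T>0$,
\begin{equation}\label{strong}
\lim_{\omega\to\infty}\Big\|u_\omega-\sum_b\mathbf 1_{\{\tau_b\le T\}}\,a_be^{i\tw\tau_b}\Big\|_{L^2(\Omega)}^2=\frac{e^{-2\gamma T}}{2\gamma}.
\end{equation}
For every bounded measurable $f(x)$,
\[
\lim_{\omega\to\infty}\int_\Omega f|u_\omega|^2dx=\rw(f).
\]
Likewise $\langle f(x,-i\nabla/\omega)u_\omega,u_\omega\rangle\to\rw(f)$ for $f\in C_c^\infty(\Omega_i\times\mathbb R^2)$.
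\end{theorem}

The proof is given in Appendix~\ref{app:wave}. In particular, the fraction of the wave energy lying in a region $Q$ tends to $2\gamma\rw(Q)$.

\section{PHASE SPACE OPERATORS AND THE INTERFERENCE SOURCE}\label{sec:op}

\subsection{Scattering at an edge}\label{sec:events}
Let $s$ be arc length along an edge, measured from $x_e$. For a beam arriving at or leaving the edge, consider
\[
\Psi(p)=\tau-ps=\Phi+\xi\cdot x_e .
\]
Then $s=-\Psi'$ and $\tau=\Psi-p\Psi'$. Reflection and transmission leave $\Psi$ unchanged. An \textit{event} is an edge together with a value of $p$ and the germ of $\Psi$ there. Each event has at most one arriving class and one departing class on each side.

Write $g=|d\varphi/dp|^{1/2}\sum_{b\in C}\alpha_b$ for the amplitude of a class per unit $p$, with $g=0$ if the class is absent. At a wall or a total reflection, $|g|$ is preserved. At any other event, the arriving amplitudes $g_1,g_2$ produce
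\begin{equation}\label{scatter}
g_1^{\rm out}=rg_1+tg_2,\qquad g_2^{\rm out}=tg_1-rg_2 .
\end{equation}
This transformation preserves $|g_1|^2+|g_2|^2$.

We can therefore define a random ray $X_\tau=(x_\tau,\xi_\tau)$ as follows. It is launched with uniform $\theta$. At an event of type (\ref{scatter}) it leaves on side $j$ with probability $|g_j^{\rm out}|^2/(|g_1|^2+|g_2|^2)$, whichever side it came from. We call this the \textit{coherent rule}; it is in the spirit of Bell's jump processes \cite{Bell}. By Lemma~\ref{lem:finite}, the ray is almost surely defined for all time.

The probability per unit $p$ of passing through a class is $|g|^2$. This holds for the initial beams, and follows in general from (\ref{scatter}) by induction on the length of the longest history in the class. Hence
\begin{equation}\label{prob}
\rw(f)=\mathbb E\int_0^\infty f(X_\tau)e^{-2\gamma\tau}d\tau .
\end{equation}
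The same formula gives $\rd$ if the ray is instead reflected and transmitted with probabilities $r^2$ and $t^2$, the \textit{Fresnel rule}. Neither rule depends on $\gamma$.

\subsection{The corrected boundary equation}
Let $\rho_\Gamma$ be the expected measure of outgoing boundary states $(s,p,\text{side})$ visited by the ray, each weighted by $e^{-2\gamma\tau}$. It is finite by Lemma~\ref{lem:finite}. The interior measure is recovered by propagating $\rho_\Gamma$ along one chord and adding the direct field.

The DEA operator $\mathcal B$ \cite{T09,CGT} moves a boundary measure along one chord, applies the damping, and splits it by the Fresnel rule. Let $\rho^{(0)}_\Gamma$ be the result of doing this to the direct field. By Lemma~\ref{lem:finite}, $\|\mathcal B^n\|$ decays exponentially in the total variation norm. Thus $I-\mathcal B$ is invertible on finite measures, and DEA solves $(I-\mathcal B)\rho_\Gamma=\rho_\Gamma^{(0)}$.

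Define the \textit{interference source}
\begin{equation}\label{sigma}
\sigma=\int\sum_{\rm events}2rt\,\RE(g_1\bar g_2)\,e^{-2\gamma\tau}\big(\delta_{(s,p,1)}-\delta_{(s,p,2)}\big)\,dp ,
\end{equation}
where the sum runs over events with arrivals from both sides. This term moves energy across an interface and creates none.

\begin{theorem}\label{th:source}
(a) The boundary measure of $\rw$ is the unique finite solution of
\begin{equation}\label{corrected}
(I-\mathcal B)\rho_\Gamma=\rho_\Gamma^{(0)}+\sigma .
\end{equation}

(b) $\rw=\rd$ if and only if no two beams recombine. If two beams recombine, there is also a rectangle $Q\subset\Omega$ such that $\rw(Q)\neq\rd(Q)$ for all $\gamma>0$ outside a discrete set.

(c) If all wave speeds are equal, then $\rw=\rd$.
\end{theorem}
\begin{proof}
(a) We have $4|rt\,g_1g_2|\le|g_1|^2+|g_2|^2$, so $\sigma$ is a finite measure. At an event, $\rho^{(0)}_\Gamma+\mathcal B\rho_\Gamma$ assigns power $r^2|g_1|^2+t^2|g_2|^2$ to side 1. By (\ref{scatter}), the actual power exceeds this by $2rt\RE(g_1\bar g_2)$. On side 2 the difference is opposite. This gives (\ref{corrected}).

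(b) Without recombination, the two expressions in (\ref{measures}) agree. Conversely, take a class with at least two members on some arc of directions. Its members descend from at most two arriving classes, and each arriving beam contributes at most one of them. If an arriving class has two or more members, pass to that class. The longest history shortens at each step. We thus reach a class $C=\{b,b'\}$ with exactly two members, one reflected and one transmitted. Only finitely many beams are involved, so the arc can be shrunk at each step to keep the memberships constant.

By Lemma~\ref{lem:rigid}(ii), the quantity
\[
|\alpha_b+\alpha_{b'}|^2-|\alpha_b|^2-|\alpha_{b'}|^2=2\RE(\alpha_b\bar\alpha_{b'})
\]
is non-zero and of one sign on a subarc. Let $\Lambda$ be the part of phase space swept by these rays. By Lemma~\ref{lem:rigid}(i), all other classes give $\Lambda$ zero mass. Hence $\rw(\Lambda)\ne\rd(\Lambda)$.

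The same argument applies to the surface $\tau=\tau_b(x)$ swept in space-time. Indeed, two travel times have equal gradients almost everywhere on the set where they agree, so for inequivalent beams this set is null. The two rules therefore give different measures $\mathbb P(x_\tau\in dx)\,d\tau$. For some rectangle $Q$, the difference of the probabilities $\mathbb P(x_\tau\in Q)$ is then a bounded function of $\tau$ that is not zero almost everywhere. Its Laplace transform is $\rw(Q)-\rd(Q)$. This is analytic in $\gamma>0$ and not identically zero.

(c) The descent in (b) ends at an interface that both reflects and transmits. No such interface exists when the speeds are equal.
\end{proof}

Part (c) covers the equal-speed configurations A, B and C of Ref.~\cite{CGT}. For these, the undiscretised DEA equation gives the exact limit at every fixed damping.

\section{IMPLEMENTATION: FROM DEA TO THE WAVE LIMIT}\label{sec:impl}

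Equation (\ref{corrected}) changes only the right-hand side of DEA. Let $\sigma_T$ be the part of (\ref{sigma}) with $\tau\le T$. Let $\rho_T$ be the interior measure obtained by solving (\ref{corrected}) with $\sigma_T$ in place of $\sigma$.

\begin{corollary}\label{cor}
The measure $\rho_T$ is non-negative and has mass $1/(2\gamma)$. For every bounded real $f$,
\begin{equation}\label{bound}
|\rw(f)-\rho_T(f)|\le(\sup f-\inf f)\,\frac{e^{-2\gamma T}}{2\gamma}.
\end{equation}
If no beams recombine up to time $T$, the same bound holds for $\rd$.
\end{corollary}
\begin{proof}
Use the coherent rule up to time $T$ and the Fresnel rule afterwards. The proof of Theorem~\ref{th:source}(a) shows that the boundary measure of this ray solves the truncated equation. So (\ref{prob}) represents $\rho_T$, with a ray that agrees with the coherent one up to time $T$. This gives (\ref{bound}). If there is no recombination up to time $T$, then $\sigma_T=0$.
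\end{proof}

Every subsystem's share of the energy is thus obtained to within $e^{-2\gamma T}$, and $T=0$ is ordinary DEA. Like $\rho^{(0)}_\Gamma$, the measure $\sigma_T$ is carried by finitely many arcs in boundary phase space. Its basis coefficients are therefore sums of one-dimensional integrals, and an existing DEA matrix can be reused.

The work does not depend on $\omega$, although the number of beams may grow exponentially with $T$. Equivalence is an identity between algebraic functions and has to be established exactly; it cannot be inferred from agreement in floating point. The error made in discretising $\mathcal B$ is additional to (\ref{bound}) and is not analysed here.

\section{RESULTS FOR COUPLED CAVITIES}\label{sec:res}

A set of systems is called open if it is stable under small changes of the vertices, the wave speeds and the source position. Auxiliary cuts between cells of equal speed are ignored.

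\subsection{Two convex cavities}\label{sec:tri}
Fix $c_1\ne c_2$ and $0<p_*<1/\max c_i$, and put $\beta_i=\arcsin(c_ip_*)$. In the \textit{reference geometry}, cavity $i$ is an isosceles triangle with base angles $\pi/4+\beta_i/2$. Both bases lie on the horizontal axis and are centred at the origin $O$, with cavity 1 above and cavity 2 below. The common part of the bases is the interface, and the rest of the boundary is wall.

Each triangle is acute, so the feet of its altitudes form a periodic orbit. This is the Fagnano orbit, whose stability under changes of shape is classical \cite{VGS}. It leaves $O$ at angle $\beta_i$ to the normal, meets the two sloping walls, and returns to $O$. Its period $T_i$ is proportional to the size of the triangle. Both orbits have tangential slowness $p_*$ at $O$, so a ray can switch between them at every return. Let $x_*$ be an interior point of the last side of the orbit in cavity 1.

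In any nearby system, a ray close to these orbits performs a sequence of such loops. A loop in cavity $i$ acts by
\begin{equation}\label{loop}
(p,\Psi)\mapsto\big(\iota_i(p),\,\Psi+K_i(p)\big),\qquad \iota_i\circ\iota_i={\rm id}.
\end{equation}
Indeed, by (\ref{phase}) the increment depends only on the direction. Also, the reflections in the two walls and in the interface combine to act on directions as a single reflection.

Let $p_1$ be the slowness at the first arrival at the interface. For $j\in\mathbb Z$, set $p_{j+1}=\iota_1(p_j)$ if $j$ is even and $p_{j+1}=\iota_2(p_j)$ if $j$ is odd. Form a chain in which bond $j$ joins nodes $j$ and $j+1$. Even bonds represent loops in cavity 1, and odd bonds loops in cavity 2. A sequence of loops is then a walk on the chain starting at node 1.

The \textit{type} of a walk is $N=(N_j)$, where $N_j$ counts its crossings of bond $j$. The type determines the final node and the number of crossings of each bond in each direction. By (\ref{loop}) it determines the final $p$ and $\Psi$. Consequently, in every nearby system,
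\begin{equation}\label{same}
\begin{array}{c}\text{walks of one type that finally depart into the same cavity}\\ \text{turn a given beam into equivalent beams.}\end{array}
\end{equation}

\begin{theorem}\label{th:tri}
For any $c_1\neq c_2$ there is a non-empty open set of systems, each formed by two acute triangles with a common base and with speeds near $c_1,c_2$, in which $\rw\ne\rd$ for every $\gamma>0$. In each of them the spatial energy densities differ for all $\gamma$ outside a discrete set.
\end{theorem}
\begin{proof}
Take equal bases and $x_0=x_*$. The loop sequences $1,1,2,2$ and $2,2,1,1$ have the same type. Along the central ray both meet the edges transversally, away from vertices and critical angles. They are therefore realised by a common interval of launch angles in every nearby system. By (\ref{same}) the resulting beams recombine, and Theorem~\ref{th:source}(b) applies.
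\end{proof}

On the central ray, these two paths both depart into cavity 1 with coefficient $-r^3t^2$. They depart into cavity 2 with coefficients $r^4t$ and $-r^2t^3$. Their cross term moves power $2r^6t^4$ from cavity 2 to cavity 1. The next example shows how far such corrections can accumulate.

\subsection{A built-up system with maximal error}
We now place the point source inside a small horn, formed by two walls meeting at $x_*$.

\begin{theorem}\label{th:max}
Let $c_1\ne c_2$, $\gamma>0$ and $0<\epsilon<1$. There is a non-empty open set of systems with speeds near $c_1,c_2$, each formed by two polygonal cavities $\Omega_1,\Omega_2$ with a horn and a point source in $\Omega_1$, for which
\[
\frac{\rd(\Omega_2)}{\rd(\Omega)}>1-\epsilon,\qquad
\lim_{\omega\to\infty}\frac{\int_{\Omega_2}|G|^2dx}{\int_{\Omega}|G|^2dx}<\epsilon .
\]
\end{theorem}

The mechanism is Anderson localisation along the chain of slownesses $p_j$. Localisation caused by walks with equal bond counts was analysed for graphs in Ref.~\cite{SS00}. The estimate below uses the fractional moment method of Aizenman and Molchanov \cite{AM93}.

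\begin{proof}
\textit{Parameters.} By (\ref{fresnel}), $t\to0$ as $p_*\to1/\max c_i$. Fix $p_*$ so that
\begin{equation}\label{smallt}
8\,t^{1/2}(6/\epsilon)^{1/4}<\epsilon/2 .
\end{equation}
Choose the relative size of the triangles so that $2/\epsilon<T_2/T_1<3/\epsilon$, avoiding the countable set in Lemma~\ref{lem:sep} of Appendix~\ref{app:geom}. The overall size is still free.

\textit{The chain model.} Freeze $r$ and $t$ at $p_*$. For a walk $w$ followed by a departure into cavity 2, let $A_w$ be the product of its coefficients. Let $\tau_N$ be the sum of the periods in a walk of type $N$. With $d_i=e^{-2\gamma T_i}$, define
\begin{align*}
S_{\rm wave}&=(1-d_2)\sum_Ne^{-2\gamma\tau_N}\Big|\sum_{w\text{ of type }N}A_w\Big|^2,\\
S_{\rm DEA}&=(1-d_2)\sum_Ne^{-2\gamma\tau_N}\sum_{w\text{ of type }N}A_w^2 .
\end{align*}
The second sum describes a two-state Markov chain. It equals $r^2y_1+t^2y_2$, where
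\[
y_1=d_1(r^2y_1+t^2y_2),\qquad y_2=1-d_2+d_2(t^2y_1+r^2y_2).
\]
As the system shrinks, $y_1$ and $y_2$ tend to $T_2/(T_1+T_2)>1-\epsilon/2$. Fix its size so that
\begin{equation}\label{deabig}
d_1S_{\rm DEA}>1-\epsilon/2,\qquad 4\gamma T_1\le1 .
\end{equation}

\textit{The localisation bound.} Cut the chain to the bonds $|j|\le M$ and close it with perfect reflectors. Any finite partial sum of $S_{\rm wave}$ is unaffected once $M$ is large. Give bond $j$ a transit factor $z_j$, with $|z_j|^2=d_1$ or $d_2$ according to its cavity and with independent uniform phases. Let a unit wave arrive at node 1 from bond 0.

The stationary amplitudes are convergent power series in the $z_j$, whose coefficients are the sums over walks of a given type. By Parseval's identity, the mean power absorbed in the odd bonds is $S_{\rm wave}$ for the cut chain. It therefore suffices to bound the mean power absorbed outside bond 0, uniformly in $M$.

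For $j\ge1$, let $R_j$ be the reflection coefficient of the part of the chain beyond node $j$, and put $\lambda_j=1-|R_j|^2$. Then $\lambda_{M+1}=0$. With $r_j=\pm r$ and $\zeta_j=z_j^2R_{j+1}$, equation (\ref{scatter}) gives
\[
R_j=\frac{r_j+\zeta_j}{1+r_j\zeta_j},\qquad
\lambda_j=\frac{t^2(1-|\zeta_j|^2)}{|1+r_j\zeta_j|^2}\le\frac{t^2(4\gamma T_2+\lambda_{j+1})}{|1+r_j\zeta_j|^2}.
\]
The circular means of $|1+\zeta|^{-1/2}$ increase with the radius and are below 2 on the unit circle. Averaging first over the phase of $z_j$ yields
\[
\mathbb E\lambda_j^{1/4}\le2t^{1/2}\big((4\gamma T_2)^{1/4}+\mathbb E\lambda_{j+1}^{1/4}\big).
\]
Since $4t^{1/2}\le1$, downward induction gives
\begin{equation}\label{frac}
\mathbb E\lambda_j^{1/4}\le4t^{1/2}(4\gamma T_2)^{1/4}.
\end{equation}
The same holds for the left half of the chain.

Let $R_\pm$ and $\lambda_\pm$ refer to the two half chains seen from bond 0. The total amplitude arriving at node 1 from bond 0 is $(1-z_0^2R_+R_-)^{-1}$. Averaged over the phase of $z_0$, the power absorbed outside bond 0 is thus
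\[
L=\frac{\lambda_++d_1|R_+|^2\lambda_-}{1-d_1^2|R_+R_-|^2}\le\min\Big\{1,\frac{\lambda_++\lambda_-}{2\gamma T_1}\Big\}.
\]
Here we used that the numerator is at most $1-|R_+R_-|^2$, and that $1-d_1^2\ge2\gamma T_1$. Since $L\le L^{1/4}$, equations (\ref{frac}) and (\ref{smallt}) give
\begin{equation}\label{wavesmall}
S_{\rm wave}\le8\,t^{1/2}(2T_2/T_1)^{1/4}<\epsilon/2 .
\end{equation}

\textit{Realising the chain.} Fix $T$ with $e^{-2\gamma T}<\epsilon/4$. Consider the finitely many walks with $\tau_N\le T+1$, each continued by one further loop. Launch a ray from $x_*$ in a direction close to, but different from, that of the periodic orbit. If it is close enough, then:
\begin{enumerate}
\item All these walks are realised, with coefficients and times as close as we wish to those of the chain model.
\item Walks of different types end at different points $(s,p)$, by Lemma~\ref{lem:sep}.
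\item No later chord contains $x_*$. A beam from a source at $x_*$ has at most one ray through that point, and for the chords passing near $x_*$ this is the central ray.
\end{enumerate}

Now insert a horn with apex $x_*$, walls of length $h$ and opening angle $\delta$, with its axis along the chosen ray. Put the source on the axis at distance $\delta h$ from the apex. Reflections in the horn preserve the distance between the apex and the line of a ray. By unfolding, every ray that misses the vertices leaves the horn in time $O(h)$, in a direction within $O(\delta)$ of the axis.

For small $h$ and $\delta$, all rays from the source therefore first reach the interface in an arbitrarily small neighbourhood of the chosen ray. Along the walks considered they never touch the horn again, and different types end in disjoint sets of $(s,p)$. These properties persist in all sufficiently nearby systems.

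In any such system, take two beams obtained from first arrivals by these walks and departing into cavity 2. They are equivalent exactly when the walks have the same type and the first arrivals are equivalent. This follows from (\ref{loop}), (\ref{same}) and the disjointness just noted. The first arrivals carry total power one. So the probability of a departure of type $N$ into cavity 2 is as close as we wish to $|\sum A_w|^2$ under the coherent rule, and to $\sum A_w^2$ under the Fresnel rule.

Make the resulting errors in the finite sums less than $\epsilon/4$. The first arrival occurs before time $T_1$, and times after $T$ carry a fraction less than $\epsilon/4$ of the energy. By (\ref{prob}),
\[
2\gamma\rw(\Omega_2)<S_{\rm wave}+\epsilon/2,\qquad 2\gamma\rd(\Omega_2)>d_1S_{\rm DEA}-\epsilon/2 .
\]
Equations (\ref{deabig}) and (\ref{wavesmall}), together with Theorem~\ref{th:limit}, complete the proof.
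\end{proof}

The inequalities hold throughout an open set and concern a true limit in $\omega$. Averaging over frequency, or over any ensemble supported in that set, cannot remove the discrepancy. It lies in the ray equation itself and so affects every convergent discretisation of that equation.

\section{CONCLUSIONS}
For planar polygonal assemblies, the high-frequency energy limit exists and is given by DEA with one extra source. The source vanishes for equal wave speeds. In general it can be truncated with an exponentially small error, leaving the DEA operator unchanged. It cannot simply be omitted for irregular shapes, since on open sets of systems DEA places almost all of the energy in the wrong cavity.

Theorem~\ref{th:max} describes a worst case. Its open set may be very small, and the frequency at which the limit is approached may be very high; no rate in $\omega$ has been proved. The size of $\sigma$ for typical shapes, including the unequal-speed examples of Ref.~\cite{CGT}, is not determined here. Curved edges and three-dimensional systems are also not covered.

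\appendix
\section{Proof of the high-frequency limit}\label{app:wave}

\textit{Orthogonality.} Each $\mathbf 1_{\{\tau_b\le T\}}a_b$ is square integrable. For $g\in L^1(U_b\cap U_{b'})$, the integral of $ge^{i\omega(\tau_b-\tau_{b'})}$ over the open set where $\nabla\tau_b\neq\nabla\tau_{b'}$ tends to zero. To see this, approximate $g$ by a smooth function with compact support in that set and integrate by parts.

The remaining points lie on common rays. By Lemma~\ref{lem:rigid}(i), they form a null set unless the beams are equivalent. In that case $\tau_b=\tau_{b'}$ and $a_b\bar a_{b'}dx=\alpha_b\bar\alpha_{b'}d\varphi\,d\tau$ there. Hence, for bounded $f(x)$ and bounded real $h$ of compact support, Section~\ref{sec:events} gives
\begin{equation}\label{orth}
\lim_{\omega\to\infty}\int f\Big|\sum_bh(\tau_b)a_be^{i\tw\tau_b}\Big|^2dx=\mathbb E\int_0^\infty f(x_\tau)h(\tau)^2e^{-2\gamma\tau}d\tau .
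\end{equation}

\textit{Stability.} Let $V$ consist of the functions that are $H^1$ in each cell, have matching traces on interfaces, and vanish on walls. Put
\[
\mathfrak a(u,v)=\int c^2\nabla u\cdot\nabla\bar v-\tw^2u\bar v,\qquad \|v\|_\omega^2=\|c\nabla v\|^2+|\tw|^2\|v\|^2 .
\]
Then ${\rm Im}\,(\overline{\tw}\,\mathfrak a(v,v))=-\gamma\|v\|_\omega^2$, so the variational problem in $V$ is uniquely solvable. For $\omega\geq1$, the trace inequality gives $\|v\|_{L^2({\rm edges})}\le C\omega^{-1/2}\|v\|_\omega$. Therefore, if $e\in V$ satisfies $\mathfrak a(e,v)=\int_\Omega\mathcal F\bar v+\int_{\rm edges}\mathcal H\bar v$ for all $v\in V$, then
\begin{equation}\label{stab}
\|e\|\le\frac1\gamma\Big(\frac{\|\mathcal F\|}{|\tw|}+C\omega^{-1/2}\|\mathcal H\|_{L^2({\rm edges})}\Big).
\end{equation}

\textit{The source.} Let $\tau_0=|x-x_0|/c_0$ and $a_0=(2\pi c_0|x-x_0|)^{-1/2}$. Choose a smooth $\psi(\tau)$ that equals one near zero and vanishes before any ray reaches an edge. Let $u^0$ be the normalised free field, a multiple of $H_0^{(1)}(\tw\tau_0)$. The Green function is defined by $u_\omega=\psi(\tau_0)u^0+v$, where $v\in V$ solves the equation with right-hand side
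\[
2c_0^2\nabla\psi\cdot\nabla u^0+c_0^2u^0\Delta\psi=2i\tw\,\psi'(\tau_0)a_0e^{i\tw\tau_0}+O(1).
\]
The last expression follows from the Hankel asymptotics. These, with the bound $|u^0|\le Ca_0$, also show that $\psi(u^0-a_0e^{i\tw\tau_0})\to0$ in $L^2$.

\textit{An approximate solution.} Take $T$ beyond the support of $\psi$. Let $\eta(\tau)$ be smooth, equal to one for $\tau\le T$ and to zero for $\tau\ge T+1$, with $0\le\eta\le1$ and $|\eta'|\le2$. Only finitely many beams start before $T+1$. Choose a smooth $\chi(\theta)\in[0,1]$ that vanishes near all end points of their launch intervals. With $h=\eta(1-\psi)$, set
\[
\tilde v=\sum_b\chi\,h(\tau_b)\,a_be^{i\tw\tau_b}+\text{evanescent layers},
\]
where $\chi$ is evaluated at the launch angle of the ray. Each beam term is smooth on its closed cell and avoids vertices and critical angles. Constants below may depend on $T$ and $\chi$, but not on $\omega$.

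The amplitude $\chi a_b$ solves the transport equation $2\nabla\tau_b\cdot\nabla a+a\Delta\tau_b=0$. Applying $-c^2\Delta-\tw^2$ to a beam term therefore gives
\[
-2i\tw\,h'(\tau_b)\,\chi a_be^{i\tw\tau_b}+O(1),\qquad h'=\eta'-\psi' .
\]
On a wall, the incident and reflected traces cancel. On an interface, (\ref{amp}) makes the transmitted trace $t\sqrt{Z_1/Z_2}=1+r$ times the incident one, so the traces match exactly. The terms of order $\omega$ in the flux cancel because $Z_1(1-r)=Z_2(1+r)$. The flux jump is thus $O(1)$.

At a total reflection, let the incident trace be $m(s)e^{i\tw\tau(s)}$. In the second cell add the layer
\[
(1+r)\,m(s)\,k(y)\,e^{i\tw\tau(s)-\omega\nu(s)y},\qquad \nu=\sqrt{p^2-c_2^{-2}},\quad p=\tau'(s).
\]
Here $y$ is the distance from the edge, and $k$ is a cut-off, equal to one near zero, that keeps the layer inside the cell. On the support of $m$ we have $\nu\ge\nu_0>0$. The traces again match, and the flux jump is $O(1)$.

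The terms of order $\omega^2$ in the residual of the layer cancel at $y=0$. That residual is therefore bounded by $C(\omega+\omega^2y)e^{-\nu_0\omega y}$, and has $L^2$ norm $O(\omega^{1/2})$. The layer itself has norm $O(\omega^{-1/2})$.

Thus $\tilde v\in V$, and $e=v-\tilde v$ satisfies (\ref{stab}) with $\mathcal H=O(1)$ and
\[
\mathcal F=2i\tw\Big((1-\chi)\psi'a_0e^{i\tw\tau_0}+\sum_b\chi\,\eta'(\tau_b)a_be^{i\tw\tau_b}\Big)+O_{L^2}(\omega^{1/2}).
\]
Let $\omega\to\infty$, and then let $\chi\to1$ almost everywhere. The terms containing $1-\chi$ vanish by dominated convergence. By (\ref{orth}), the sum with $\chi=1$ has limiting norm at most $2e^{-\gamma T}$. We obtain
\begin{equation}\label{approx}
\limsup_{\omega\to\infty}\Big\|u_\omega-\sum_b\eta(\tau_b)a_be^{i\tw\tau_b}\Big\|\le\frac{4e^{-\gamma T}}{\gamma}.
\end{equation}

\textit{Conclusion.} Now fix any $T>0$ and apply (\ref{approx}) with a cut-off $\eta$ at a large time $T'>T$. Use (\ref{orth}) with $f=1$ and $h=\eta-\mathbf 1_{[0,T]}$, and let $T'\to\infty$. This proves (\ref{strong}). The limit for $f(x)$ follows from (\ref{strong}) and (\ref{orth}) as $T\to\infty$.

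For $f\in C_c^\infty(\Omega_i\times\mathbb R^2)$ we use two standard facts \cite{Zw}. The operators $f(x,-i\nabla/\omega)$ are uniformly bounded on $L^2(\mathbb R^2)$. Also, for $g\in C_c^\infty(U_b)$,
\[
f(x,-i\nabla/\omega)\big(ge^{i\omega\tau_b}\big)=f(x,\nabla\tau_b)\,ge^{i\omega\tau_b}+O_{L^2}(1/\omega).
\]
By density this holds with error $o(1)$ for $g\in L^2(U_b)$, and the orthogonality argument applies unchanged. \qed

\section{Geometric data for the loops}\label{app:geom}

Work in the reference geometry, with $s$ measured from $O$. Unfolding a loop in cavity $i$ across its two walls and the interface gives an isometry that reverses orientation. It moves $O$ a distance $c_iT_i$ along the initial direction of the Fagnano orbit, and preserves that direction. It is therefore the glide reflection along this line.

A ray leaving at angle $\beta=\arcsin(c_ip)$ consequently returns at angle $2\beta_i-\beta$. Its travel time from $(s,p)$ to $(s',p')$ is $p's'-ps+T_i\cos(\beta-\beta_i)$. In the notation of (\ref{loop}),
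\[
\iota_i(p)=2p_*\cos(\beta-\beta_i)-p,\qquad K_i(p)=T_i\cos(\beta-\beta_i)=K_i(\iota_i(p)).
\]
Put $\varpi=p-p_*$ and $q_i^2=c_i^{-2}-p_*^2$. Then
\[
\iota_i(p)=p_*-\varpi-\frac{p_*\varpi^2}{q_i^2}+O(\varpi^3),\qquad K_i(p)=T_i-\frac{T_i\varpi^2}{2q_i^2}+O(\varpi^3).
\]
The map $F=\iota_2\circ\iota_1$ therefore satisfies
\begin{equation}\label{parab}
F(p)=p+\kappa\varpi^2+O(\varpi^3),\qquad \kappa=p_*(q_1^{-2}-q_2^{-2})\ne0 .
\end{equation}

\begin{lemma}\label{lem:sep}
Suppose $T_2/T_1$ lies outside a certain countable set. Then any two walks of different types end at different points $(s,p)$, provided the initial ray is close enough to the periodic orbit and $p_1\ne p_*$.
\end{lemma}
\begin{proof}
Regard all quantities as analytic functions of $p_0=\iota_1(p_1)$. We have $p_{2m}=F^m(p_0)$ and $p_{2m+1}=\iota_1(F^m(p_0))$. The even nodes have derivative $1$ at $p_*$ and the odd nodes have derivative $-1$. By (\ref{parab}), all the $p_j$ are then distinct functions. This settles the case of different final nodes, since zeros of a non-zero analytic function are isolated.

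Bond $2m$ adds $K_1\circ F^m$ to $\Psi$, and bond $2m-1$ adds $K_2\circ F^m$. Write $Ug=g\circ F$. For two different types with the same final node, the added phases differ by
\[
H=P(U)K_1+Q(U)K_2,
\]
where $P,Q$ are integer Laurent polynomials, not both zero. Since $s=-\Psi'(p)$, the final positions agree only where $H'=0$. It suffices to show that $H$ is not constant.

If $g$ vanishes at $p_*$ to order exactly $n\geq1$, then $(U-1)g$ vanishes to order exactly $n+1$, by (\ref{parab}). Write a non-zero $P$ as $(U-1)^m\tilde P$ with $\tilde P(1)\ne0$. The operator $\tilde P(U)$ multiplies the leading coefficient by $\tilde P(1)$. So $P(U)(K_i-T_i)$ vanishes to order exactly $m+2$, and $P(U)K_i$ is not constant.

This covers the case $Q=0$. Rescaling triangle 2 about $O$ multiplies $K_2$ by a constant and leaves $F$ and $K_1$ unchanged. For $Q\ne0$, the function $H$ is therefore constant for at most one value of $T_2/T_1$. There are only countably many pairs $(P,Q)$.
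\end{proof}

\end{document}
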